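\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof. \ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\Str}{\mathop{\rm Str}}

\begin{document}
\title{\bf Complements and Shattering in Relatively Complemented Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a finite relatively complemented lattice of length $r$, and let $\kappa(y)$ be the number of complements of $y\in L$.
We prove that $\sum_{y\in L}1/\kappa(y)\leq 2^r$, with equality only for Boolean lattices.
It follows that Dowling's theorem on complementing permutations, the Dowling--Wilson inequality and a two-trace form of the Sauer--Shelah--Perles lemma hold in all such lattices up to a factor $2^r$, with no hypothesis on the M\"obius function.
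These are partial results towards the SSP${}={}$RC conjecture; the conjecture itself is not settled here.
\end{abstract}

\section{Introduction}

Let $L$ be a finite lattice with least element $0$ and greatest element $1$.
For $a\leq y\leq b$, a {\em complement} of $y$ in the interval $[a,b]$ is an element $e$ with
$$
y\wedge e=a,\qquad y\vee e=b.
$$
The lattice is {\em relatively complemented} (RC) if such an element always exists.
Boolean lattices, subspace lattices, lattices of flats of matroids and face lattices of polytopes are RC.

Let $F\subseteq L$.
The {\em traces} of $F$ on an element $s$ are the elements $z\wedge s$ with $z\in F$.
The family $F$ {\em shatters} $s$ if every $x\leq s$ is a trace of $F$ on $s$, and $\Str(F)$ denotes the set of shattered elements.
In a Boolean lattice, the Sauer--Shelah--Perles (SSP) lemma (\cite{sauer,shelah}), in the form given by Pajor (\cite{pajor}), states that
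\begin{equation}\label{eq:ssp}
|\Str(F)|\geq |F|\qquad\mbox{for all $F\subseteq L$.}
\end{equation}
Cambie, Chornomaz, Dvir, Filmus and Moran (\cite{ccdfm}) proved (\ref{eq:ssp}) for lattices whose M\"obius function $\mu$ vanishes on no interval, and for some further RC lattices.
They observed that (\ref{eq:ssp}) forces $L$ to be RC, and they conjectured the converse.
This is the {\em SSP${}={}$RC conjecture}.
Further special cases were studied by Chornomaz (\cite{chornomaz}).

Two older results belong to the same circle.
Dowling and Wilson (\cite{dw}) proved that a geometric lattice has at least as many elements of corank at most $k$ as of rank at most $k$.
Dowling (\cite{dowling}) proved that, if $\mu(0,y)\mu(y,1)\neq0$ for all $y$, then some permutation of $L$ maps each element to one of its complements.
Both proofs use linear algebra and need certain values of $\mu$ to be nonzero.
In an RC lattice these values can vanish.
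An example with $\mu(0,1)=0$ is the Boolean lattice of length $3$ with one extra element comparable only with $0$ and $1$.

In this paper we count complements directly.
Our main result (Theorem~\ref{thm:main}) is that every RC lattice of length $r$ satisfies
$$
\sum_{y\in L}\frac1{\kappa(y)}\leq 2^r,
$$
where $\kappa(y)$ is the number of complements of $y$ in $L$.
The inequality is sharp, and we do not know of an earlier proof even for geometric lattices.
It gives the theorems of Dowling and of Dowling and Wilson for all RC lattices, up to the factor $2^r$.
This factor does not depend on $|L|$, which is unbounded for every $r\geq2$.

To describe the consequence for shattering, let $\tau:L\to L$ satisfy $\tau(s)\leq s$ for all $s$, and put
$$
T_\tau(F):=\{s\in L\: :\: \mbox{both $s$ and $\tau(s)$ are traces of $F$ on $s$}\}.
$$
We always have $\Str(F)\subseteq T_\tau(F)$, and equality holds if $\tau(s)$ is a missing trace whenever $s$ has one.
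Hence (\ref{eq:ssp}) is equivalent to the assertion that $|T_\tau(F)|\geq|F|$ for all $F$ and all $\tau$.
We prove (Theorem~\ref{thm:shatter}) that
$$
|T_\tau(F)|\geq 2^{-r}|F|
$$
for every RC lattice, every $F$, and every $\tau$ which is order-preserving and idempotent.
This falls short of the conjecture in two respects: the factor $2^{-r}$, and the restriction on $\tau$.

The paper is organized as follows.
In Section~2 we prove the inequality for complements.
Section~3 contains the application to shattering.
In Section~4 we bound the number of maximal chains and the M\"obius function of an RC lattice.

All lattices are finite, and they need not be graded.
For undefined terminology we refer to \cite{stanley}.

\section{Complements and an LYM Type Inequality}

From now on, $L$ is an RC lattice unless stated otherwise.
Every interval of $L$ is then RC as well.
For $a\leq b$, let $\ell(a,b)$ be the greatest length of a chain in $[a,b]$, where a chain with $k+1$ elements has length $k$.
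We write $r:=\ell(0,1)$.

\begin{defi}
{\rm
For $a\leq y\leq b$, let $\kappa_{a,b}(y)\geq1$ be the number of complements of $y$ in $[a,b]$, and set
$$
\Lambda(a,b):=\sum_{a\leq y\leq b}\frac1{\kappa_{a,b}(y)}.
$$
We write $\kappa:=\kappa_{0,1}$.
For $w\leq z\leq t$, we also set
$$
N_z(w,t):=\kappa_{0,z}(w)\,\kappa_{z,1}(t).
$$
}
\end{defi}

The first lemma builds a complement of $y$ from complements below and above a second element $z$.
The idea of recovering $z$ from its meet with $y$ goes back to the arguments of Motzkin (\cite{motzkin}) and Greene (\cite{greene}) on points and hyperplanes.

\begin{lem}\label{lem:glue}
Let $y,z\in L$, and put $w:=y\wedge z$ and $t:=y\vee z$.
Let $c$ be a complement of $w$ in $[0,z]$, let $d$ be a complement of $t$ in $[z,1]$, and let $e$ be a complement of $z$ in $[c,d]$.
Then $e$ is a complement of $y$ in $L$, and
$$
c=e\wedge t,\qquad d=e\vee w,\qquad z=c\vee w.
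$$
\end{lem}
\pf
Since $e\leq d$, we have $e\wedge t\leq d\wedge t=z$.
Together with $z\leq t$, this gives $e\wedge t=e\wedge z=c$.
Since $e\geq c$, we have $e\vee w\geq c\vee w=z$.
Together with $w\leq z$, this gives $e\vee w=e\vee z=d$.
Finally, $w\leq y\leq t$ and $c\leq z\leq d$ imply that
\begin{eqnarray*}
e\wedge y&=&e\wedge t\wedge y\ =\ c\wedge y\ =\ c\wedge z\wedge y\ =\ c\wedge w\ =\ 0,\\
e\vee y&=&e\vee w\vee y\ =\ d\vee y\ =\ d\vee z\vee y\ =\ d\vee t\ =\ 1.
\end{eqnarray*}
\qed

\begin{prop}\label{prop:count}
For any $w\leq y\leq t$,
$$
\sum_{\substack{z\in L\\ y\wedge z=w,\ y\vee z=t}}N_z(w,t)\leq\kappa(y).
$$
\end{prop}
\pf
The left-hand side counts the triples $(z,c,d)$ as in Lemma~\ref{lem:glue} with the given $w$ and $t$.
For each triple, choose a complement $e$ of $z$ in $[c,d]$.
By Lemma~\ref{lem:glue}, the element $e$ is a complement of $y$.
As $w$ and $t$ are fixed, the same lemma shows that $e$ determines $c$, $d$ and $z$.
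Thus distinct triples give distinct complements of $y$.
\qed

Next we need an inequality for reciprocal matrices.
It is known in the theory of pairwise comparisons (\cite{sm}), and we include a proof.

\begin{lem}\label{lem:reciprocal}
Let $Y$ be a nonempty finite set, and let $R(y,z)$ be positive real numbers with $R(y,z)R(z,y)=1$ for all $y,z\in Y$.
Put $\rho(y):=\sum_{z\in Y}R(y,z)$.
Then
$$
\sum_{y\in Y}\frac1{\rho(y)}\leq1.
$$
\end{lem}
\pf
Set $p(y):=1/\rho(y)$ and $P:=\sum_{y}p(y)$.
By the inequality of arithmetic and geometric means,
\begin{eqnarray*}
P&=&\sum_y p(y)^2\rho(y)\ =\ \frac12\sum_{y,z}\left(p(y)^2R(y,z)+p(z)^2R(z,y)\right)\\
&\geq&\sum_{y,z}p(y)p(z)\ =\ P^2.
\end{eqnarray*}
Hence $P\leq1$.
\qed

We are now ready for the main theorem.

\begin{thm}\label{thm:main}
Let $L$ be an RC lattice of length $r$.
Then
$$
\sum_{y\in L}\frac1{\kappa(y)}\leq2^r,
$$
and equality holds if and only if $L$ is Boolean.
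\end{thm}
\pf
Write $\Lambda:=\Lambda(0,1)$ for the left-hand side.
A Boolean lattice of length $r$ has $2^r$ elements, each with one complement, so it attains equality.
This covers the cases $r\leq1$.
We assume that $r\geq2$ and argue by induction on $r$.

For $y,z\in L$, define
$$
R(y,z):=\frac{N_z(y\wedge z,\,y\vee z)}{N_y(y\wedge z,\,y\vee z)},\qquad
\rho(y):=\sum_{z\in L}R(y,z).
$$
Then $R(y,z)R(z,y)=1$.
We group the elements $z$ according to the pair $(w,t)=(y\wedge z,y\vee z)$.
Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:row}
\rho(y)\leq\sum_{w\leq y}\ \sum_{t\geq y}\frac{\kappa(y)}{N_y(w,t)}
=\kappa(y)\,\Lambda(0,y)\,\Lambda(y,1).
\end{equation}
If $y\in\{0,1\}$, then $\kappa(y)=1$ and the right-hand side of (\ref{eq:row}) equals $\Lambda$.
If $0<y<1$, then $\ell(0,y)$ and $\ell(y,1)$ are both less than $r$, and their sum is at most $r$.
The induction hypothesis then gives $\Lambda(0,y)\Lambda(y,1)\leq2^r$.
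By Lemma~\ref{lem:reciprocal},
\begin{equation}\label{eq:chain}
1\ \geq\ \sum_{y\in L}\frac1{\rho(y)}
\ \geq\ \sum_{y\in L}\frac1{\kappa(y)\Lambda(0,y)\Lambda(y,1)}
\ \geq\ \frac2\Lambda+\frac{\Lambda-2}{2^r}.
\end{equation}
Therefore $(\Lambda-2)/\Lambda\geq(\Lambda-2)/2^r$.
Since $L$ has an element other than $0$ and $1$, we have $\Lambda>2$, and so $\Lambda\leq2^r$.

Suppose that $\Lambda=2^r$.
Then equality holds throughout (\ref{eq:chain}), and hence in (\ref{eq:row}) for every $y$.
This forces equality in Proposition~\ref{prop:count} for all $w\leq y\leq t$.
For $w=t=y$, the sum in that proposition has the single term $N_y(y,y)=1$.
Thus $\kappa(y)=1$ for every $y$.
By the theorem of Birkhoff and Ward (\cite{bw}), a finite lattice in which every element has exactly one complement is Boolean.
\qed

\begin{cor}\label{cor:dowling}
Let $L$ be an RC lattice of length $r$.
\begin{enumerate}
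\item[{\rm (1)}] Every nonempty $F\subseteq L$ has a member with at least $2^{-r}|F|$ complements.
\item[{\rm (2)}] There are at least $2^{-r}|L|^2$ ordered pairs of complementary elements.
\item[{\rm (3)}] There is a map $\sigma:L\to L$ such that $\sigma(y)$ is a complement of $y$ for all $y$, and every fibre of $\sigma$ has at most $2^r$ elements.
\item[{\rm (4)}] Let $f:L\to{\mathbb R}$ satisfy $f(0)=0$ and $f(y\vee z)+f(y\wedge z)\leq f(y)+f(z)$ for all $y,z$. Then, for every real $k$,
$$
|\{y\: :\: f(y)\leq k\}|\ \leq\ 2^r\,|\{y\: :\: f(y)\geq f(1)-k\}|.
$$
\end{enumerate}
\end{cor}
\pf
Part (1) follows from $\sum_{y\in F}1/\kappa(y)\leq2^r$.
Part (2) follows from the Cauchy--Schwarz inequality $|L|^2\leq\Lambda(0,1)\sum_y\kappa(y)$.

For (3), take $2^r$ copies of each element of $L$, and join each $y\in L$ to all copies of its complements.
By (1), every $F\subseteq L$ has at least $|F|$ neighbours.
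Hall's theorem gives a matching that covers $L$, and this matching defines $\sigma$.

Part (4) follows from (3), because $f(\sigma(y))\geq f(1)-f(y)$.
\qed

\section{Application to Shattering}

For $F\subseteq L$ and $y\in F$, define the set of {\em differences}
$$
D_F(y):=\{c\in L\: :\: \mbox{$c$ is a complement of $y\wedge z$ in $[0,z]$ for some $z\in F$}\}.
$$
In a Boolean lattice these are the set differences $z\setminus y$, which are counted by the inequality of Marica and Sch\"onheim (\cite{ms}).
If $c\in D_F(y)$ arises from $z\in F$, then
\begin{equation}\label{eq:traces}
z\wedge c=c,\qquad y\wedge c=(y\wedge z)\wedge c=0.
\end{equation}
So both $c$ and $0$ are traces of $F$ on $c$.

\begin{prop}\label{prop:diff}
Let $F$ be a nonempty subset of an RC lattice.
Then
$$
\sum_{y\in F}\frac1{2^{\ell(0,y)}\,|D_F(y)|}\leq1.
$$
In particular, some $y\in F$ satisfies $|D_F(y)|\geq\sum_{z\in F}2^{-\ell(0,z)}$.
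\end{prop}
\pf
Fix $y\in F$ and $w\leq y$.
Consider the pairs $(z,c)$ such that $z\in F$, $y\wedge z=w$, and $c$ is a complement of $w$ in $[0,z]$.
Here $c\in D_F(y)$, and $c$ determines $z=c\vee w$.
Hence
$$
\sum_{\substack{z\in F\\ y\wedge z=w}}\kappa_{0,z}(w)\leq|D_F(y)|.
$$
For $y,z\in F$, put $R(y,z):=\kappa_{0,z}(y\wedge z)/\kappa_{0,y}(y\wedge z)$, so that $R(y,z)R(z,y)=1$.
Applying Theorem~\ref{thm:main} to $[0,y]$, we obtain
$$
\sum_{z\in F}R(y,z)\leq\sum_{w\leq y}\frac{|D_F(y)|}{\kappa_{0,y}(w)}\leq2^{\ell(0,y)}\,|D_F(y)|.
$$
The first assertion now follows from Lemma~\ref{lem:reciprocal}.
For the second, take $y$ with $|D_F(y)|$ as large as possible.
\qed

Both inequalities in Proposition~\ref{prop:diff} are used below only through the second, but the first is sharp: equality holds when $F$ is a whole Boolean lattice.

\begin{defi}
{\rm
A map $\tau:L\to L$ is an {\em interior operator} if it is order-preserving and satisfies $\tau(\tau(s))=\tau(s)\leq s$ for all $s$.
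}
\end{defi}

The constant map $0$ is an interior operator.
More generally, every subset $X\subseteq L$ gives the interior operator
$$
\tau_X(s):=\bigvee\{x\in X\: :\: x\leq s\}.
$$

\begin{thm}\label{thm:shatter}
Let $L$ be an RC lattice of length $r$, and let $\tau$ be an interior operator on $L$.
Then, for every $F\subseteq L$,
$$
|T_\tau(F)|\ \geq\ \sum_{z\in F}2^{-\ell(\tau(z),\,z)}\ \geq\ 2^{-r}|F|.
$$
\end{thm}
\pf
For $x\in\tau(F)$, put $F_x:=\{z\in F:\tau(z)=x\}$.
This is a nonempty subset of the RC lattice $[x,1]$.
We apply Proposition~\ref{prop:diff} and (\ref{eq:traces}) in that lattice.
They give an element $y\in F_x$ and a set $D_x$ with
$$
|D_x|\geq\sum_{z\in F_x}2^{-\ell(x,z)},
$$
such that each $c\in D_x$ satisfies $y\wedge c=x$ and $c\leq z$ for some $z\in F_x$.
For such $c$ and $z$,
$$
x=\tau(x)\leq\tau(c)\leq\tau(z)=x.
$$
Thus $\tau(c)=x=y\wedge c$ and $c=z\wedge c$ are traces of $F$ on $c$, which shows that $D_x\subseteq T_\tau(F)$.
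Since $\tau$ takes the value $x$ on $D_x$, the sets $D_x$ are pairwise disjoint.
Summing over $x$ completes the proof.
\qed

In terms of shattered elements, the theorem reads as follows.

\begin{cor}\label{cor:ssp}
Let $L$ be an RC lattice of length $r$, and let $F\subseteq L$.
\begin{enumerate}
\item[{\rm (1)}] Suppose that there is an interior operator $\tau$ such that, for every $s\notin\Str(F)$, at least one of $s$ and $\tau(s)$ is not a trace of $F$ on $s$. Then $|F|\leq2^r|\Str(F)|$.
\item[{\rm (2)}] For each minimal element $u$ of $L\setminus\Str(F)$, choose $x_u\leq u$ which is not a trace of $F$ on $u$. Put $X:=\{x_u:0<x_u<u\}$. Then
$$
|F|\leq2^r\,|\tau_X(F)|\,|\Str(F)|.
$$
In particular, $|F|\leq2^r|\Str(F)|$ if each $x_u$ is $0$ or $u$.
\end{enumerate}
\end{cor}
\pf
In (1) we have $T_\tau(F)=\Str(F)$, so Theorem~\ref{thm:shatter} applies directly.

For (2), let $G\subseteq F$ be a nonempty set on which $\tau_X$ is constant, and let $c\in T_0(G)$, where $0$ denotes the constant map.
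There are $y,z\in G$ with $c\leq z$ and $y\wedge c=0$.
Suppose that $c\notin\Str(F)$, and take a minimal element $u$ of $L\setminus\Str(F)$ with $u\leq c$.
Since $z\wedge u=u$ and $y\wedge u=0$, we have $0<x_u<u$, and so $x_u\in X$.
From $x_u\leq z$ we get $x_u\leq\tau_X(z)=\tau_X(y)\leq y$.
Then $x_u\leq y\wedge c=0$, a contradiction.

Hence $T_0(G)\subseteq\Str(F)$, and Theorem~\ref{thm:shatter} gives $|G|\leq2^r|\Str(F)|$.
The family $F$ is the union of $|\tau_X(F)|$ such sets $G$.
\qed

Without relative complements, no factor depending only on the length would suffice in Theorem~\ref{thm:shatter}.
Indeed, take the lattice of length $3$ given by $0<a<b_i<1$ for $i=1,\ldots,q$, and let $F=[a,1]$.
Then $|F|=q+2$, while $T_0(F)=\{0\}$.

\section{Application to the M\"obius Function}

A problem in \cite[Chapter~3]{stanley} asks how large $|\mu(0,1)|$ can be in a lattice with $n$ elements (see also \cite{ziegler}).
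For RC lattices of bounded length, Theorem~\ref{thm:main} gives a quadratic bound.

\begin{thm}\label{thm:mobius}
An RC lattice of length $r$ with $n$ elements has at most $2^{r(r-1)/2}n^2$ maximal chains.
Consequently,
$$
|\mu(0,1)|\leq2^{r(r-1)/2}\,n^2.
$$
\end{thm}
\pf
We use induction on $r$, the case $r=0$ being trivial.
For an atom $a$, let $n_a:=|[a,1]|$, and let $P_a$ be the number of ordered pairs $(y,e)$ with $y\wedge e=a$ and $y\vee e=1$.
The interval $[a,1]$ has length at most $r-1$, so $n_a^2\leq2^{r-1}P_a$ by Corollary~\ref{cor:dowling}(2).
A pair $(y,e)$ determines its meet, and hence $\sum_aP_a\leq n^2$.
Every maximal chain passes through exactly one atom.
By induction, the number of maximal chains is therefore at most
$$
2^{(r-1)(r-2)/2}\sum_a n_a^2\ \leq\ 2^{(r-1)(r-2)/2}\,2^{r-1}\,n^2\ =\ 2^{r(r-1)/2}\,n^2.
$$
In any finite bounded poset, $|\mu(0,1)|$ is at most the number of maximal chains (\cite[Lemma~4.6]{ziegler}).
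This gives the second assertion.
\qed

No exponent smaller than $2$ is valid for all $r$.
For fixed even $r$ and $q\to\infty$, the lattice of subspaces of ${\mathbb F}_q^r$ has $n=(1+o(1))q^{r^2/4}$ elements and $|\mu(0,1)|=q^{r(r-1)/2}=(1+o(1))n^{2-2/r}$.

\end{document}
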